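\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[font={small},labelfont=bf]{caption}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]

\begin{document}

\title{A short proof of the sharp lower bound for the number of trees displayed by a tree-child network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Semple and Wicke determined how few phylogenetic trees can be displayed by a tree-child network with $k\ge 2$ reticulations and no underlying $3$-cycles. The minimum is $2^{k/2}$ for even $k$ and $\frac{3}{2\sqrt{2}}2^{k/2}$ for odd $k$, and the extremal networks are the so-called octopuses. We give a short, self-contained proof of the whole of this result. The network is written as a word in which no letter occurs more than twice, and both the bound and the case of equality follow from one induction on the length of this word.
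\end{abstract}

\section{Introduction}

When species hybridise or exchange genes, their history is described by a phylogenetic network rather than by a tree. A single gene is still inherited from just one parent at each reticulation, and so it traces out a tree inside the network. The trees arising in this way are said to be displayed, and their number measures how many different gene histories the network can account for.

A binary network with $k$ reticulations displays at most $2^k$ trees, and normal networks attain this value~\cite{iersel2010,willson2012}. In general, the exact number is \#P-complete to compute~\cite{linz2013}. This has recently been shown to remain true for the tree-child networks of Cardona et al.~\cite{cardona2009}; see~\cite{murakami2026,pons2026}, the first of which also reports an independent proof by Mislan. Sharp bounds for tree-child networks are nevertheless available. Murakami and Semple~\cite{ms2026} gave an upper bound in terms of the number of leaves, and Semple and Wicke~\cite{sw2026} gave the following lower bound, which is the subject of this paper. Here $T(\cN)$ is the set of phylogenetic trees displayed by $\cN$. Octopuses and all other terms are defined in Section~\ref{prelim}.

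\begin{theorem}[Semple and Wicke]\label{main}
Suppose that $\cN$ is a rooted binary tree-child network that has $k$ reticulations and no underlying $3$-cycles. Then $|T(\cN)|=1$ when $k=0$, and $|T(\cN)|=2$ when $k=1$. When $k\ge 2$,
\begin{enumerate}[{\rm (i)}]
\item $|T(\cN)|\ge 2^{k/2}$ for even $k$, and
\item $|T(\cN)|\ge \frac{3}{2\sqrt{2}}2^{k/2}$ for odd $k$,
\end{enumerate}
and in either case equality holds precisely when $\cN$ is an octopus.
\end{theorem}

The proof in~\cite{sw2026}, the only earlier one that we know of, is an induction in which reticulation arcs are deleted from $\cN$. It needs lemmas on the $3$-cycles that such deletions create, a lemma on normal reticulations, and a separate analysis of $k\le 3$ that rests on Linz and Semple's characterisation of non-essential arcs~\cite{linz2022}. Six further claims then assemble a caterpillar ladder rung by rung. Our proof needs none of these. We encode $\cN$ as a word, so that the displayed trees correspond to the permutations occurring as subsequences of the word, and we sort these permutations by their first letter. Only the first four letters of the word have to be inspected, and the only base case is the empty word.

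The encoding is essentially known. It is a concatenation of the lineage taxon strings of Zhang et al.~\cite{zhang2023}, and related words have been used to enumerate tree-child networks~\cite{fuchs2021} and to study tree containment~\cite{ugurlu2026}. For networks whose tree vertices all lie on one path, the correspondence between displayed trees and permutations is due to Pons Viver~\cite[Lemma~2.1]{pons2026} and Murakami~\cite[Lemma~4.2]{murakami2026}. Murakami also describes the trees displayed by an arbitrary tree-child network by subsequences of a tree-child sequence, although there different subsequences can give the same tree. The recurrences that we use for the bound itself appear in~\cite{sw2026}. Our contribution is the induction on words (Lemma~\ref{words}) and the observation that it yields all of Theorem~\ref{main}. We prove everything that we use.

Section~\ref{prelim} fixes terminology. In Section~\ref{lemmas}, two lemmas translate the theorem into a statement about words, and Section~\ref{proof} proves this statement and deduces Theorem~\ref{main}.

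\section{Preliminaries}\label{prelim}

\paragraph*{Phylogenetic networks.}
Let $X$ be a finite, non-empty set. A (rooted binary) {\em phylogenetic network} on $X$ is an acyclic digraph without parallel arcs in which one vertex, the {\em root}, has in-degree $0$ and out-degree $2$; the elements of $X$, the {\em leaves}, have in-degree $1$ and out-degree $0$; and each remaining vertex is either a {\em tree vertex}, with in-degree $1$ and out-degree $2$, or a {\em reticulation}, with in-degree $2$ and out-degree $1$. A single vertex also counts as a network when $|X|=1$. A network without reticulations is a {\em phylogenetic $X$-tree}, and we identify two such trees if there is an isomorphism between them fixing each leaf. A network is {\em tree-child} if every vertex outside $X$ has a child that is not a reticulation. Cycles and $2$-connected components always refer to the underlying graph, and a $2$-connected component is {\em non-trivial} if it has more than one edge.

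\paragraph*{Tight caterpillar ladders and octopuses.}
Only the cores of the ladders in~\cite{sw2026} are needed. For $j\in\{2,3\}$, the {\em core of a $j$-tight caterpillar ladder}, or {\em $j$-core} for short, consists of a directed path, its {\em spine},
$$u'_2,u'_1,u_2,u_1 \quad (j=2) \qquad\text{or}\qquad u'_3,u'_2,u_3,u'_1,u_2,u_1 \quad (j=3),$$
together with further vertices $v_1,\ldots,v_j$ and the arcs $(u_i,v_i)$ and $(u'_i,v_i)$ for $1\le i\le j$. Both cores are $2$-connected; see Figure~\ref{fig:cores}. A tree-child network with $k$ reticulations is an {\em octopus} if each of its non-trivial $2$-connected components is a $2$-core or a $3$-core, and the number of $3$-cores is zero for even $k$ and one for odd $k$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,>=stealth,dot/.style={fill=black,circle,inner sep=1.5pt}]
\node[dot,label=above:{$u'_2$}] (a1) at (0,1) {};
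\node[dot,label=above:{$u'_1$}] (a2) at (1,1) {};
\node[dot,label=above:{$u_2$}] (a3) at (2,1) {};
\node[dot,label=above:{$u_1$}] (a4) at (3,1) {};
\node[dot,label=below:{$v_2$}] (p2) at (1,0) {};
\node[dot,label=below:{$v_1$}] (p1) at (2,0) {};
\foreach \s/\e in {a1/a2,a2/a3,a3/a4,a1/p2,a3/p2,a2/p1,a4/p1} \draw[->] (\s)--(\e);
\node[dot,label=above:{$u'_3$}] (b1) at (5.5,1) {};
\node[dot,label=above:{$u'_2$}] (b2) at (6.5,1) {};
\node[dot,label=above:{$u_3$}] (b3) at (7.5,1) {};
\node[dot,label=above:{$u'_1$}] (b4) at (8.5,1) {};
\node[dot,label=above:{$u_2$}] (b5) at (9.5,1) {};
\node[dot,label=above:{$u_1$}] (b6) at (10.5,1) {};
\node[dot,label=below:{$v_3$}] (q3) at (6.5,0) {};
\node[dot,label=below:{$v_2$}] (q2) at (8,0) {};
\node[dot,label=below:{$v_1$}] (q1) at (9.5,0) {};
\foreach \s/\e in {b1/b2,b2/b3,b3/b4,b4/b5,b5/b6,b1/q3,b3/q3,b2/q2,b5/q2,b4/q1,b6/q1} \draw[->] (\s)--(\e);
\end{tikzpicture}
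\caption{The $2$-core and the $3$-core. The subscripts along the spines follow the patterns $abab$ and $abacbc$.}
\label{fig:cores}
\end{figure}

\paragraph*{Displaying.}
A network $\cN$ on $X$ {\em displays} a phylogenetic $X$-tree $\cT$ if some subgraph of $\cN$ is a subdivision of $\cT$. Suppose that $\cN$ is tree-child. A {\em switching} $\cS$ of $\cN$ is obtained by deleting one of the two arcs entering each reticulation. It is a rooted spanning tree of $\cN$ and, by the tree-child property, its leaf set is exactly $X$. The minimal subtree of $\cS$ connecting $X$ is therefore a subdivision of a phylogenetic $X$-tree $\cT_{\cS}$, whose non-leaf vertices are the vertices of out-degree two in $\cS$. Conversely, a subdivision of a phylogenetic $X$-tree in $\cN$ has at most one arc entering each reticulation, and so it lies in a switching. Hence, as in~\cite{semple2016},
$$T(\cN)=\{\cT_{\cS} : \cS \text{ is a switching of } \cN\}.$$

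\paragraph*{Words.}
In this paper, a {\em word} is a finite sequence of letters in which no letter occurs more than twice. A letter of a word is {\em single} or {\em double} according as it occurs once or twice. A {\em factor} is a string of consecutive letters, and a {\em stutter} is a factor of the form $aa$. A {\em reading} of a word $w$ is a word obtained from $w$ by deleting one occurrence of each double letter. We write $r(w)$ for the number of distinct readings of $w$, so $r(w)=1$ if $w$ is empty. Clearly,
\begin{equation}\label{product}
r(ww')=r(w)\,r(w') \quad\text{if $w$ and $w'$ have no letter in common.}
\end{equation}

A {\em short block} is a factor of the form $abab$ and a {\em long block} is a factor of the form $abacbc$, where $a$, $b$, and $c$ are distinct. A word is {\em tight} if it is a concatenation of single letters, short blocks, and at most one long block. Note that a tight word has a long block exactly when its number of double letters is odd.

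\section{Some lemmas}\label{lemmas}

Let $\cN$ be a tree-child network on $X$. We begin by constructing a word for $\cN$; an example is shown in Figure~\ref{fig:word}. At each non-leaf vertex, {\em mark} one outgoing arc whose head is not a reticulation. No vertex is entered by two marked arcs, so the marked arcs partition the vertices of $\cN$ into directed paths $P_x$, $x\in X$, where $P_x$ ends at $x$ and may be a single vertex. A reticulation is always the first vertex of its path.

Each vertex $u$ of out-degree two has exactly one unmarked outgoing arc. The head of this arc is entered by no marked arc, and so it is the first vertex of some path $P_y$. Give $u$ the {\em label} $y$. Thus the number of vertices labelled $y$ is the in-degree of the first vertex of $P_y$.

List the leaves as $x_1,\ldots,x_n$ in the order in which the first vertices of their paths appear in a topological ordering of $\cN$. Then $P_{x_1}$ starts at the root, and
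\begin{equation}\label{order}
\text{if $x_j$ labels a vertex of $P_{x_i}$, then $i<j$.}
\end{equation}
Let $W_i$ be the sequence of labels along $P_{x_i}$, let $s_1,\ldots,s_n$ be distinct new letters, and set
$$w(\cN)=W_1\,s_1\,W_2\,s_2\cdots W_n\,s_n.$$
This word depends on the choices made, which we regard as fixed. Its double letters correspond to the reticulations of $\cN$, and the two occurrences of a double letter correspond to the two arcs entering that reticulation. Moreover, only the first and last vertices of a path can be unlabelled. Hence a factor containing no $s_i$ is the sequence of labels along a subpath of some $P_x$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,dot/.style={fill=black,circle,inner sep=1.7pt}]
\node[dot,label=above:{$[x_2]$}] (rho) at (2,4) {};
\node[dot,label=left:{$[x_3]$}] (p) at (0.4,2.5) {};
\node[dot,label=right:{$[x_4]$}] (u) at (3.4,3.3) {};
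\node[dot,label=above left:{$[x_3]$}] (q) at (3.2,2.3) {};
\node[dot,label=left:{$[x_4]$}] (qq) at (3.2,1.3) {};
\node[dot] (r) at (1.4,1.3) {};
\node[dot] (v) at (4.8,0.8) {};
\node[dot,label=below:{$x_1$}] (l1) at (0,0) {};
\node[dot,label=below:{$x_3$}] (l3) at (1.4,0) {};
\node[dot,label=below:{$x_2$}] (l2) at (3.2,0) {};
\node[dot,label=below:{$x_4$}] (l4) at (4.8,0) {};
\draw[line width=2pt] (rho)--(p)--(l1) (u)--(q)--(qq)--(l2) (r)--(l3) (v)--(l4);
\draw (rho)--(u) (p)--(r) (q)--(r) (u)--(v) (qq)--(v);
\end{tikzpicture}
\caption{The network of~\cite[Fig.~1]{sw2026}, with its leaves renamed and all arcs pointing downwards. Marked arcs are bold and labels are in brackets. Its word $x_2x_3\,s_1\,x_4x_3x_4\,s_2s_3s_4$ has three readings, and it displays three trees.}
\label{fig:word}
\end{figure}

The first lemma shows that $w(\cN)$ counts the displayed trees. Recovering labels from least leaves, as in its proof, is the idea behind lineage taxon strings~\cite{zhang2023}.

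\begin{lemma}\label{count}
If $\cN$ is a tree-child network, then $|T(\cN)|=r(w(\cN))$. If, in addition, $\cN$ has no $3$-cycles, then $w(\cN)$ has no stutter.
\end{lemma}

\begin{proof}
A switching $\cS$ keeps one arc entering each reticulation, and hence one occurrence of each double letter. It thus gives a reading $\sigma_{\cS}=W'_1s_1\cdots W'_ns_n$ of $w(\cN)$, and every reading arises in this way. We show that $\sigma_{\cS}$ and $\cT_{\cS}$ determine each other.

The tree $\cS$ consists of the paths $P_{x_i}$ and, for each $j\ge 2$, one arc attaching $P_{x_j}$ to the vertex whose label $x_j$ is kept. The reading $\sigma_{\cS}$ records which paths are attached to each $P_{x_i}$, and in what order. This determines $\cT_{\cS}$.

Conversely, by \eqref{order}, the leaf of least index below any vertex of $P_{x_i}$ in $\cS$ is $x_i$. So, if a non-leaf vertex $u$ of $\cT_{\cS}$ lies on $P_{x_i}$ and has label $x_j$, then the leaves of least index in the two subtrees below $u$ are $x_i$ and $x_j$, where $i<j$. Hence $\cT_{\cS}$ alone determines, for each of its non-leaf vertices, both the label and the path containing the vertex. The vertices on a common path are ordered by ancestry, so $\cT_{\cS}$ determines each $W'_i$, and therefore $\sigma_{\cS}$. This gives $|T(\cN)|=r(w(\cN))$.

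Finally, a stutter comes from two adjacent vertices with a common child, that is, from a $3$-cycle.
\end{proof}

The second lemma recognises octopuses from their words.

\begin{lemma}\label{octopus}
A tree-child network $\cN$ is an octopus if and only if $w(\cN)$ is tight.
\end{lemma}

\begin{proof}
A short block of $w(\cN)$ labels a directed path on four vertices which, with the two corresponding reticulations, forms a $2$-core. Likewise, a long block gives a $3$-core. Conversely, if a subgraph of $\cN$ is a core, then each vertex of its spine has a reticulation $v_i$ as a child, so the arcs of the spine are marked. Thus the labels along the spine form a short or long block, respectively.

Suppose that $\cN$ is an octopus. The two arcs entering a reticulation lie on a common cycle, and hence in one of the cores that are the non-trivial $2$-connected components. So the blocks given by these cores cover all double letters. The blocks do not overlap, as the cores share no arcs, and at most one of them is long. Therefore $w(\cN)$ is tight.

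Now suppose that $w(\cN)$ is tight. Its blocks give vertex-disjoint cores that contain all reticulations, and there is one $3$-core or none according as the number of reticulations is odd or even. An arc from outside a core can enter it only at the first vertex of its spine. So contracting each core to a vertex leaves a connected digraph in which one vertex has in-degree zero and all others have in-degree one, that is, a tree. Hence every arc outside the cores is a cut arc of $\cN$. The cores are therefore the non-trivial $2$-connected components, and $\cN$ is an octopus.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

For every integer $k$, including $k\le 1$, put
$$t(k)=\begin{cases} 2^{k/2}, & \text{if $k$ is even;}\\ 3\cdot 2^{(k-3)/2}=\frac{3}{2\sqrt2}2^{k/2}, & \text{if $k$ is odd.}\end{cases}$$
The ratio $t(k)/t(k-1)$ is $\frac32$ for odd $k$ and $\frac43$ for even $k$. In particular, $t$ is strictly increasing and $t(k)=2t(k-2)$. The next lemma is the theorem in the language of words.

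\begin{lemma}\label{words}
Let $w$ be a word with $k$ double letters and no stutter. Then $r(w)\ge t(k)$, with equality if and only if $w$ is tight.
\end{lemma}

\begin{proof}
The readings of $abab$ are $ab$ and $ba$, and those of $abacbc$ are $abc$, $acb$, and $bac$. So, by \eqref{product}, $r(w)=t(k)$ if $w$ is tight. We prove by induction on the length of $w$ that $r(w)\ge t(k)$, and that equality forces $w$ to be tight. This holds for the empty word. Let $w=a_1a_2\cdots a_m$, where $m\ge 1$, and let $w_i$ be the word obtained from $a_{i+1}\cdots a_m$ by deleting the letter $a_i$ if it occurs there.

\begin{sublemma}\label{split}
If $a_1,\ldots,a_j$ are distinct and $a_1,\ldots,a_{j-1}$ are double, then $r(w)\ge r(w_1)+\cdots+r(w_j)$.
\end{sublemma}

For $i\le j$, each of $a_1,\ldots,a_{i-1}$ occurs again after position $i$, so $w_i$ contains every letter of $w$ except $a_i$. Thus $a_i$ followed by any reading of $w_i$ is a reading of $w$. Different values of $i$ give different first letters, and (\ref{split}) follows.

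\begin{sublemma}\label{each}
For all $i$, we have $r(w_i)\ge t(k-i-1)$. If $a_i$ is single, then $r(w_i)\ge t(k-i+1)$.
\end{sublemma}

The word $w_i$ has at least $k-i$ double letters. It has at most one stutter, created by the deletion of the later $a_i$. Replacing a stutter $cc$ by $c$ does not change the readings, loses one double letter, and creates no new stutter, so the first inequality follows by induction. If $a_i$ is single, then $w_i$ has at least $k-i+1$ double letters and no stutter. This proves (\ref{each}).

If $a_1$ is single, then $r(w)=r(w_1)$, and the induction hypothesis for $w_1$ gives the result. So assume that $a_1$ is double. Since $w$ has no stutter, $m\ge 3$ and $a_2\notin\{a_1,a_3\}$. If $a_2$ is single, then (\ref{split}) and (\ref{each}) give
$$r(w)\ge t(k-2)+t(k-1)>2t(k-2)=t(k).$$
If $a_2$ is double and $a_3\ne a_1$, then they give
$$r(w)\ge t(k-2)+t(k-3)+t(k-4)>t(k-2)+2t(k-4)=t(k).$$
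We may therefore assume that $w$ begins $aba$, where $b$ is double. There are two possibilities for the fourth letter.

\begin{enumerate}[{\rm (a)}]
\item Suppose that $w=abab\,v$. By \eqref{product} and induction,
$$r(w)=2r(v)\ge 2t(k-2)=t(k).$$
If equality holds, then $v$ is tight, and hence so is $w$.

\item Suppose that $w=abac\,v$, where $c\notin\{a,b\}$. Then $w_1=bc\,v$ has $k-1$ double letters and no stutter. By (\ref{split}), induction for $w_1$, and (\ref{each}) for $w_2$,
$$r(w)\ge r(w_1)+r(w_2)\ge t(k-1)+t(k-3)=\tfrac32\,t(k-1)\ge t(k).$$
If equality holds throughout, then $k$ is odd and $w_1$ is tight. As $k-1$ is even, $w_1$ has no long block. Its first letter $b$ is double, so $w_1=bcbc\,v'$, where $v'$ is a concatenation of single letters and short blocks. Hence $w=abacbc\,v'$ is tight.
\end{enumerate}
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
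The word $w(\cN)$ has $k$ double letters and, by Lemma~\ref{count}, no stutter. By Lemmas~\ref{count} and~\ref{words},
$$|T(\cN)|=r(w(\cN))\ge t(k),$$
with equality precisely when $w(\cN)$ is tight. By Lemma~\ref{octopus}, this is precisely when $\cN$ is an octopus. This settles $k\ge 2$. Since $\cN$ has $2^k$ switchings, the integer $|T(\cN)|$ is also at most $2^k$. As $t(0)=1$ and $t(1)=\frac32$, it equals $1$ when $k=0$ and $2$ when $k=1$.
\end{proof}

Lastly, the bound is attained for every number $n$ of leaves and every $k$ with $2\le k\le n-1$. Take a tight word $a_1\cdots a_m$ with $k$ double letters and $n-1-k$ single letters, and a directed path $u_1,\ldots,u_m,z$. For each single letter $a_i$, add a leaf with parent $u_i$. For each double letter $a_i=a_j$, where $i<j$, add a reticulation whose parents are $u_i$ and $u_j$ and whose child is a new leaf. The result is a tree-child network with $n$ leaves, $k$ reticulations, and no $3$-cycles. If the arcs of the path are marked, then its word is $a_1\cdots a_ms_1\cdots s_n$, which is tight, and so the network is an octopus.

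\end{document}
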